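\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\finbox}{\hspace*{\fill}$\rule{0.2cm}{0.2cm}$}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ln}{L$^{\natural}$}
\newcommand{\Mn}{M$^{\natural}$}
\newcommand{\one}{\mathbf{1}}

\title{Succinct Approximation of Integrally Convex Functions\\
and Stochastic Dynamic Programs of Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Convex stochastic dynamic programs with one integer state variable admit fully
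polynomial-time approximation schemes, because a univariate convex function can be
compressed to polylogarithmic size with a small relative error. For general convex
functions of two variables such compression is impossible. We show that it is possible
for integrally convex functions, including \Ln-convex and \Mn-convex functions, in every
fixed number of variables, even when their values are known only approximately. The proof
rests on a parallelogram inequality valid in all dimensions and on a proximity theorem for
level sets. This yields a fully polynomial-time approximation scheme for stochastic dynamic
programs of fixed dimension with integrally convex cost-to-go functions. The lost-sales
inventory problem with any fixed lead time is a special case.
\end{abstract}

\section{Introduction}\label{SCintro}

Backward induction is the standard method for multistage decision problems under uncertainty.
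It computes the optimal expected cost $V_t(x)$ from every state $x$ at every stage $t=T,\ldots,1$.
When the states are the integer points of $[0,K]^n$ and $K$ is written in binary, this takes
exponential time even for $n=1$, and exact evaluation is indeed \#P-hard \cite{HKMOS09}.
One therefore asks for a \emph{fully polynomial-time approximation scheme} (FPTAS), which
attains relative error $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.
Such schemes usually have the following form.

\begin{tabbing}
\= {\bf Backward induction with compression}\\
\> \quad S0: \= Set $t:=T$.\\
\> \quad S1: \> Using the tables of the later stages, set up a procedure that evaluates\\
\> \> $V_t(x)$ approximately by minimizing over the actions.\\
\> \quad S2: \> Call this procedure at a few states and store a small table for $V_t$.\\
\> \quad S3: \> If $t=1$, stop. Otherwise set $t:=t-1$ and go to S1.
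\end{tabbing}

The main difficulty lies in Step~S2. To describe it, we call
$f:\ZZ^n\to\RR\cup\{+\infty\}$ \emph{$(K,U)$-bounded}, for integers $K,U\ge2$, if
$\dom f=\{x\mid f(x)<+\infty\}$ is a nonempty subset of $[0,K]^n$ and every finite value of
$f$ lies in $\{0\}\cup[1/U,U]$. A \emph{$\rho$-estimate} of $f$ is a function $W$ with
\[
 f(x)\le W(x)\le\rho f(x)\qquad(x\in\ZZ^n).
\]
The one-variable theory is due to Halman, Klabjan, Li, Mostagir, Orlin and Simchi-Levi.

\begin{theorem}[\cite{HKLOS14,HKMOS09}]\label{THdim1}
Let $f$ be a $(K,U)$-bounded convex function on $\{0,\ldots,K\}$, given by an oracle.
A $(1+\varepsilon)$-estimate of $f$ can be constructed in time polynomial in $\log K$,
$\log U$ and $1/\varepsilon$. \finbox
\end{theorem}

This leads to an FPTAS for convex dynamic programs with a scalar state and a scalar action
\cite{HKLOS14}. Inexact oracles are treated in \cite{Hal15}, and vector actions with a scalar
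state in \cite{HN19}. With two variables, Theorem~\ref{THdim1} fails for discretely convex
functions in the sense of Miller \cite{HKLOS14} and for general convex functions \cite{HN19};
see Example~\ref{EXparabola}. The question of which notion of discrete convexity, if any,
supports a multivariate theory goes back to \cite{HKLOS14}.

The natural candidates come from discrete convex analysis \cite{Mur03}. A function is
\emph{\Ln-convex} if
\begin{equation}\label{midpoint}
 f(x)+f(y)\ge f\Bigl(\Bigl\lceil\frac{x+y}{2}\Bigr\rceil\Bigr)
 +f\Bigl(\Bigl\lfloor\frac{x+y}{2}\Bigr\rfloor\Bigr)\qquad(x,y\in\ZZ^n).
\end{equation}
The cost-to-go functions of several inventory models have this property, most notably those of
the lost-sales model with a positive lead time \cite{Zip08}. The \emph{integrally convex}
functions of Favati and Tardella \cite{FT90}, defined in Section~\ref{SCprelim}, form a larger
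class that contains both \Ln-convex and \Mn-convex functions \cite{Mur03,MT23}.

The closest earlier result known to us is by Chen, Dawande and Janakiraman \cite{CDJ14}.
For dynamic programs of fixed dimension with \Ln-convex cost-to-go functions, they obtain a
prescribed \emph{additive} error in \emph{pseudo-polynomial} time. For the lost-sales model there
is also a 2-approximation algorithm \cite{LJN08}. To our knowledge, an FPTAS has remained open
even in the \Ln-convex case with two state variables.

Our starting point is the work of Moriguchi, Murota, Tamura and Tardella on a different problem,
the exact minimization of integrally convex functions. They prove the following.

\begin{theorem}[\cite{MMTT19}]\label{THmmtt}
Let $f:\ZZ^n\to\RR\cup\{+\infty\}$ be integrally convex.

{\rm (1)} If $\alpha$ is a positive integer, $x\in\dom f$, and $f(x)\le f(x+\alpha d)$ for all
$d\in\{-1,0,1\}^n$, then $f$ has a minimizer within $\ell_\infty$-distance $\beta_n(\alpha-1)$ of $x$,
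where $\beta_n$ depends only on $n$.

{\rm (2)} If $n=2$, then $f(0,0)+f(a+b,a)\ge f(a,a)+f(b,0)$ for all integers $a,b\ge0$. \finbox
\end{theorem}

The idea behind (1) is that a bounded set of directions controls $f$ on whole cones, with
constants that do not depend on the scale. Integral convexity is lost under scaling, but this
control suffices for a scaling algorithm. In the plane the control comes from the
parallelogram inequality (2), and the authors point out that their planar argument does not
extend to $n\ge3$. We show that the inequality does extend if the cones are made finer, and that
it holds for the conjugate function as well. The conjugate version gives a proximity theorem for
entire level sets, which is what compression requires.

\bigskip
We establish the following results.
\begin{itemize}
\item A parallelogram inequality for integrally convex functions and their conjugates in every
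dimension (Theorem~\ref{THpara}).
\item A proximity theorem for level sets: if $f\ge0$, a polytope with normals from a fixed finite
set lies between the level sets of heights $t$ and $nt$ (Theorem~\ref{THlevel}). It follows that the
number of affine functions needed to approximate $f$ is independent of $K$
(Theorem~\ref{THaffine}).
\item An algorithm that, for fixed $n$, compresses an inexact oracle for $f$ into a table of size
$O(\varepsilon^{-n}\log^nK\log U)$ and loses only a further factor $1+\varepsilon$
(Theorem~\ref{THtable}). An exponent linear in $n$ is necessary (Example~\ref{EXlower}).
\end{itemize}
Together they answer the question above:
\begin{itemize}
\item Stochastic dynamic programs of fixed dimension with integrally convex cost-to-go functions
have a deterministic FPTAS (Theorem~\ref{THdp}). In particular, so does the lost-sales problem
with a fixed lead time (Corollary~\ref{COlost}).
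\end{itemize}

Section~\ref{SCprelim} fixes notation, and Section~\ref{SCpara} proves the parallelogram
inequality. Section~\ref{SClower} discusses the limits of compression. The proximity theorem
is given in Section~\ref{SClevel} and is made algorithmic in Section~\ref{SCtable}.
Section~\ref{SCdp} treats dynamic programs, and Section~\ref{SCconcl} lists some remaining
questions. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $n$.

\section{Integrally Convex Functions and Conformal Cones}\label{SCprelim}

All functions on $\ZZ^n$ considered below have a nonempty bounded effective domain.
For $x\in\RR^n$ let $N(x)=\{z\in\ZZ^n\mid\|x-z\|_\infty<1\}$, and put
\[
 \tilde f(x)=\min\Bigl\{\sum_{z\in N(x)}\lambda_zf(z)\Bigm|
 \sum_{z\in N(x)}\lambda_zz=x,\ \sum_{z\in N(x)}\lambda_z=1,\ \lambda\ge0\Bigr\}.
\]
The function $f$ is \emph{integrally convex} if $\tilde f$ is convex on $\RR^n$. Adding an affine
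function preserves this property. The \emph{conjugate} of $f$ is
\[
 f^\bullet(p)=\max\{\ip px-f(x)\mid x\in\dom f\}\qquad(p\in\RR^n).
\]
If $f$ is integrally convex, then $\tilde f$ agrees with $f$ on $\ZZ^n$ and is its convex
envelope. Hence
\begin{equation}\label{biconj}
 \tilde f(y)=\sup\{\ip py-f^\bullet(p)\mid p\in\RR^n\}\qquad(y\in\RR^n).
\end{equation}

Let $B\subseteq\ZZ^n\setminus\{0\}$ be a finite set with $B=-B$ that contains the unit vectors.
We write $B^\perp$ for the set of primitive integer vectors orthogonal to $n-1$ linearly
independent vectors of $B$. This set is again finite and symmetric, and it contains the unit
vectors. Two vectors $u,v$ are \emph{$B$-conformal} if $\ip bu\ip bv\ge0$ for all $b\in B$.
For $v\in\RR^n$ define the cone
\[
 C_B(v)=\{u\in\RR^n\mid\ip bu\ge0\text{ for all }b\in B\text{ with }\ip bv\ge0\}.
\]
It contains $v$, and any two of its vectors are $B$-conformal. We use three sets, which depend
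only on $n$:
\[
 E=\{-1,0,1\}^n\setminus\{0\},\qquad A=E^\perp,\qquad
 G=\{g\in\ZZ^n\mid\|g\|_\infty\le n\max_{r\in A^\perp}\|r\|_\infty\}.
\]

\begin{lemma}\label{LMdecomp}
{\rm (1)} Every $v\in\RR^n$ is a nonnegative combination of at most $n$ vectors of
$B^\perp\cap C_B(v)$.

{\rm (2)} Every $v\in\ZZ^n$ can be written as
\begin{equation}\label{decomp}
 v=g_0+\lambda_1g_1+\cdots+\lambda_ng_n
\end{equation}
with $g_0,\ldots,g_n\in G\cap C_A(v)$ and integers $0\le\lambda_j\le\|v\|_\infty$.
\end{lemma}
\begin{proof}
(1) The cone $C_B(v)$ is pointed. Each of its extreme rays is orthogonal to $n-1$ independent
vectors of $B$. Apply Carath\'eodory's theorem.

(2) Take the representation in (1) for $B=A$, padded with zero terms if necessary. Round the
coefficients down and collect the fractional parts in $g_0$. Then $g_0$ is integral and lies in
$G\cap C_A(v)$. Since $A$ contains the unit vectors, there is no cancellation in any coordinate,
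so $\lambda_j\le\|v\|_\infty$.
\end{proof}

\section{The Parallelogram Inequality in Any Dimension}\label{SCpara}

\begin{theorem}[Parallelogram inequality]\label{THpara}
Let $f:\ZZ^n\to\RR\cup\{+\infty\}$ be integrally convex.

{\rm (1)} If $p$ and $q$ are $E$-conformal, then
$f^\bullet(0)+f^\bullet(p+q)\ge f^\bullet(p)+f^\bullet(q)$.

{\rm (2)} If $u$ and $v$ are $A$-conformal, then
\begin{equation}\label{para}
 \tilde f(x)+\tilde f(x+u+v)\ge\tilde f(x+u)+\tilde f(x+v)\qquad(x\in\RR^n).
\end{equation}
\finbox
\end{theorem}

For $n=2$ we have $A=E$, and the vectors $(a,a)$ and $(b,0)$ are $A$-conformal when $a,b\ge0$.
Thus (\ref{para}) generalizes Theorem~\ref{THmmtt}~(2). For separable convex functions, the
inequality is the well-known superadditivity along conformal sums \cite{MSW04}.

Both parts follow from one lemma. Let $F:\RR^n\to\RR$ be the maximum of finitely many affine
functions. A \emph{piece} of $F$ is a maximal $n$-dimensional polyhedron on which $F$ is affine.
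Two pieces are \emph{adjacent} if they share a facet. In that case the difference of their
gradients is normal to the facet. At a relative interior point of the facet, all subgradients of
$F$ lie on the line through the two gradients, because $F$ is affine on the facet.

We say that $F$ is \emph{of type $B$} if the gradients of any two adjacent pieces differ by a real
multiple of a vector in $B$. This notion corresponds to the demand types of Baldwin and
Klemperer \cite{BK19}.

\begin{lemma}\label{LMtype}
If $F$ is of type $B$ and $u,v$ are $B$-conformal, then
$F(z)+F(z+u+v)\ge F(z+u)+F(z+v)$ for all $z\in\RR^n$.
\end{lemma}
\begin{proof}
For all $z$ outside a finite union of hyperplanes, the segment from $z$ to $z+v$ begins and ends
in the interiors of pieces, avoids all faces of dimension at most $n-2$, and crosses facets
transversally. At a crossing the gradient changes by $cb$ with $b\in B$ and $c\in\RR$.
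Convexity and transversality give $c\ip bv>0$, so conformality gives $c\ip bu\ge0$.
Summing over the crossings, we obtain $\ip{\nabla F(z+v)-\nabla F(z)}{u}\ge0$.

The continuous piecewise affine function $z\mapsto F(z+v)-F(z)$ therefore has a nonnegative
derivative in direction $u$ almost everywhere. Hence it is nondecreasing in that direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THpara}]
(1) By Lemma~\ref{LMtype} it suffices to show that $f^\bullet$ is of type $E$. This is a known
property of integrally convex functions (cf.\ \cite{MT23}), and we include the argument.
Let $y,y'$ be the gradients of two adjacent pieces, and let $p$ be a relative interior point of
their common facet. The set $S$ of minimizers of $f-\ip p\cdot$ contains $y$ and $y'$. It consists
of subgradients of $f^\bullet$ at $p$, so it lies on the line through $y$ and $y'$.

Choose a nonintegral point $z$ between $y$ and $y'$. By convexity of $\tilde f$, the value
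$\tilde f(z)-\ip pz$ is at most the minimum of $f-\ip p\cdot$. Hence all points of $N(z)$ that have
positive weight in the definition of $\tilde f(z)$ belong to $S$. There are at least two such
points, and their difference lies in $E$. Thus $y'-y$ is parallel to a vector of $E$.

(2) For $M>0$ let
\[
 F_M(x)=\max\{\ip px-f^\bullet(p)\mid\|p\|_\infty\le M\}.
\]
The pieces of $f^\bullet$ divide the cube $[-M,M]^n$ into finitely many $n$-dimensional polytopes,
which we call cells. By the proof of (1), each cell is described by inequalities with normals in
$E$. The maximum is attained at a vertex of a cell, so $F_M$ is the maximum of finitely many affine
functions.

We claim that $F_M$ is of type $A$. Let $p,p'$ be the gradients of adjacent pieces of $F_M$, and
let $x$ be a relative interior point of their common facet. The set of maximizers in the definition
of $F_M(x)$ is convex, contains $p$ and $p'$, and consists of subgradients of $F_M$ at $x$.
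It is therefore a segment parallel to $p'-p$. Some cell meets this segment in more than one point.
The objective is affine on that cell, so the intersection is an edge of the cell. Consequently
$p'-p$ is orthogonal to $n-1$ independent vectors of $E$, as claimed.

Lemma~\ref{LMtype} now gives (\ref{para}) with $F_M$ in place of $\tilde f$. As $M\to\infty$,
$F_M$ increases pointwise to $\tilde f$ by (\ref{biconj}).
\end{proof}

\begin{corollary}\label{COsuper}
Let $f$ be integrally convex, $x,y\in\dom f$, and $y-x=u_1+\cdots+u_k$ with all
$u_j\in C_A(y-x)$. Then
\begin{equation}\label{super}
 \sum_{j=1}^k\bigl(\tilde f(x+u_j)-f(x)\bigr)\le f(y)-f(x).
\end{equation}
If $f\ge0$, then also
\begin{equation}\label{between}
 \tilde f(x+\theta_1u_1+\cdots+\theta_ku_k)\le f(x)+f(y)\qquad(0\le\theta_j\le1).
\end{equation}
\end{corollary}
\begin{proof}
For (\ref{super}), apply (\ref{para}) with $u=u_1+\cdots+u_{j-1}$ and $v=u_j$ for $j=k,\ldots,2$.
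At each step the left-hand side is finite, and so all terms are finite.
For (\ref{between}), take $u=\sum_j\theta_ju_j$ and $v=y-x-u$, and use $\tilde f(x+v)\ge0$.
\end{proof}

\section{Preliminary Discussion on Succinct Approximation}\label{SClower}

Two examples show what can be hoped for. The first is in the spirit of the lower bounds in
\cite{HKLOS14,HN19}. It shows that convex extensibility is not enough.

\begin{example}\rm\label{EXparabola}
For $S\subseteq\{1,\ldots,\lfloor\sqrt K\rfloor\}$ define
\[
 f_S(x)=\sum_{k\in S}\max\{0,\ 2kx_1-x_2-k^2+1\}\qquad(x\in\{0,\ldots,K\}^2).
\]
This is the restriction of a convex function, and its values are integers of size $O(K^2)$.
At $(j,j^2)$ the $k$th term equals $\max\{0,1-(j-k)^2\}$, so $f_S(j,j^2)>0$ exactly when $j\in S$.
Any $\rho$-estimate thus determines $S$, however large $\rho$ is. Storing one requires
$\Omega(\sqrt K)$ bits in the worst case. \finbox
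\end{example}

The second example shows that the dimension must be fixed even for \Ln-convex functions,
although these can be minimized in time polynomial in $n$.

\begin{example}\rm\label{EXlower}
On $\{0,\ldots,K\}^n$ let
\[
 f(x)=\sum_ix_i^2+\sum_{i<j}(x_i-x_j)^2+\delta(x),
\]
where $\delta$ is an arbitrary $\{0,1\}$-valued function. We check (\ref{midpoint}).
If $x-y$ or $y-x$ is a $0$-$1$ vector, the two sides coincide. Otherwise one of the forms $x_i$,
$x_i-x_j$ takes values at $x$ and $y$ that differ by at least $2$. At the two rounded midpoints,
every such form takes values that have the same sum as before and differ by at most $1$.
The quadratic part therefore satisfies (\ref{midpoint}) with slack at least $2$, which absorbs
$\delta$. Hence $f$ is \Ln-convex.

For $\varepsilon=1/(n^2K^2+2)$, the integer part of any $(1+\varepsilon)$-estimate equals $f$.
Storing one requires $\Omega(\varepsilon^{-n/2})$ bits in the worst case. \finbox
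\end{example}

\section{A Proximity Theorem for Level Sets}\label{SClevel}

\subsection{Main result}

The obstruction in Example~\ref{EXparabola} is a level set with many essential facets.
The next theorem rules this out for integrally convex functions.

\begin{theorem}\label{THlevel}
Let $f:\ZZ^n\to\RR\cup\{+\infty\}$ be nonnegative and integrally convex, and let $t\in\RR$.
For each $a\in A$ let $x^a\in\RR^n$ satisfy $\tilde f(x^a)\le t$. Then $\tilde f\le nt$ on
\[
 P=\{y\in\RR^n\mid\ip ay\le\ip a{x^a}\ \ (a\in A)\}.
\]
\end{theorem}
\begin{proof}
Put $\mu=\min f=-f^\bullet(0)$, so that $0\le\mu\le t$. Let $y\in P$ and $p\in\RR^n$.
By Lemma~\ref{LMdecomp}~(1) with $B=E$, we can write $p=\sum_{j=1}^k\lambda_ja_j$ with $k\le n$,
$\lambda_j\ge0$ and $a_j\in A\cap C_E(p)$. Repeated use of Theorem~\ref{THpara}~(1) gives
\[
 f^\bullet(p)+\mu\ge\sum_{j=1}^k\bigl(f^\bullet(\lambda_ja_j)+\mu\bigr).
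\]
Since $y\in P$, it follows that
\[
 \ip py-f^\bullet(p)-\mu
 \le\sum_{j=1}^k\bigl(\ip{\lambda_ja_j}{x^{a_j}}-f^\bullet(\lambda_ja_j)-\mu\bigr)
 \le\sum_{j=1}^k\bigl(\tilde f(x^{a_j})-\mu\bigr)\le n(t-\mu).
\]
Taking the supremum over $p$ in (\ref{biconj}), we get $\tilde f(y)\le\mu+n(t-\mu)\le nt$.
\end{proof}

If each $x^a$ maximizes $\ip a\cdot$ over the level set $\{\tilde f\le t\}$, then
\[
 \{\tilde f\le t\}\subseteq P\subseteq\{\tilde f\le nt\}.
\]

\subsection{Approximation by affine functions}

The following consequence is not needed for the algorithm. It shows that the number of affine
functions required to describe $f$ approximately does not depend on the size of its domain.

\begin{theorem}\label{THaffine}
Let $f$ be $(K,U)$-bounded and integrally convex, let $0<\varepsilon<1$, and put
$c=(n+1)\ln(|A|+1)$. There are $O(\varepsilon^{-c}\log U)$ affine functions whose maximum lies
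between $(1-\varepsilon)f$ and $f$ on $\dom f$.
\end{theorem}
\begin{proof}
Let $\ell\le f$ be affine and let $\tau>0$. We first construct at most $|A|+1$ affine minorants of
$f$ with the following property: if $f(y)-\ell(y)\le\tau$, then one of them is within
$n\tau/(n+1)$ of $f$ at $y$.

Raise $\ell$ by a constant so that $e=f-\ell$ has minimum $0$. Put $\theta=\tau/(n+1)$ and
$s_a=\max\{\ip ax\mid\tilde e(x)\le\theta\}$. Consider any $a\in A$ for which $s_a$ is less than the
maximum of $\ip a\cdot$ on $\dom f$. The function
$\varphi(s)=\min\{\tilde e(x)\mid\ip ax\ge s\}$ is convex, nondecreasing, and finite near $s_a$.
We have $\varphi(s_a)\le\theta<\varphi(s)$ for $s>s_a$, so $\varphi(s_a)=\theta$ by continuity.
If $\lambda\ge0$ is a subgradient of $\varphi$ at $s_a$, then
\[
 \ell_a(x)=\ell(x)+\theta+\lambda(\ip ax-s_a)
\]
is a minorant of $f$.

Now let $e(y)\le\tau$. If $e(y)\le n\theta$, then $\ell$ itself is close enough. Otherwise
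Theorem~\ref{THlevel}, applied to $e$, gives $a\in A$ with $\ip ay>s_a$. Then $\ell_a$ is defined and
$f(y)-\ell_a(y)\le\tau-\theta=n\tau/(n+1)$.

Start from $\ell=0$ and iterate this construction to depth $\lceil(n+1)\ln(2/\varepsilon)\rceil$.
We obtain $O(\varepsilon^{-c})$ minorants whose maximum is within $\varepsilon\tau/2$ of $f$ wherever
$f\le\tau$. Take the union over all $\tau=2^k/U\le2U$ with $k\ge0$, together with the zero function.
\end{proof}

\section{Approximation from Inexact Values}\label{SCtable}

\subsection{Main result}

In backward induction the function to be compressed is known only through an estimate, which need
not be convex. Its error must not be amplified: a procedure that turned a relative error $\delta$
into $2\delta$ would be useless over $T$ stages. In the next theorem the inherited factor $\rho$
appears only once, even when $\varepsilon$ is much smaller than $\rho-1$.

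\begin{theorem}\label{THtable}
Fix $n$, and let $f:\ZZ^n\to\RR\cup\{+\infty\}$ be $(K,U)$-bounded and integrally convex.
Suppose that we are given a point of $\dom f$ and an oracle for a rational $\rho$-estimate $W$ of
$f$, where
\begin{equation}\label{noise}
 1\le\rho\le1+\frac1{8(n+1)}.
\end{equation}
Let $0<\varepsilon\le1$ be rational.

{\rm (1)} With $O(\varepsilon^{-n}\log^nK+\log K\log U)$ oracle calls we can find $x$ such that
$W(x)\le(1+\varepsilon)\rho\min f$.

{\rm (2)} With $O(\varepsilon^{-n}\log^nK\log U+\log^2K\log^2U)$ oracle calls we can construct a table
of $O(\varepsilon^{-n}\log^nK\log U)$ entries that represents a $(1+\varepsilon)\rho$-estimate $F$ of $f$.
The finite values of $F$ are integer multiples of $\varepsilon/(8U)$.

Both algorithms are deterministic. They run in time polynomial in $\log K$, $\log U$,
$1/\varepsilon$ and the encoding lengths of the data, and $F$ can be evaluated from the table in
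polynomial time. \finbox
\end{theorem}

The algorithms use $W$ first to locate the level sets of $f$ up to a constant factor. This rough
information determines a set of sample points that is fine enough for $f$ itself. Only then are
the values of $W$ at the sample points read and used.

\subsection{Tools for the proof: descent on all scales}

We keep the assumptions of Theorem~\ref{THtable} and put $m=n+1$. As in the scaling algorithm of
\cite{MMTT19}, we inspect a bounded neighborhood on each dyadic scale. Let
\[
 D=\{\alpha g\mid g\in G,\ \alpha\in\{1,2,4,\ldots\},\ \alpha\le K\}.
\]
Then $0\in D$ and $|D|=O(\log K)$. Part (1) of the next lemma is a proximity statement for function
values. Its proof follows the usual analysis of greedy augmentation along Graver bases
\cite{EHK18,HOW11}.

\begin{lemma}\label{LMstep}
Let $x,y\in\dom f$.

{\rm (1)} If $f(y)<f(x)$, there is $d\in D\cap C_A(y-x)$ with
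$f(x)-f(x+d)\ge(f(x)-f(y))/(2m)$.

{\rm (2)} If $a\in A$ and $\ip a{y-x}>0$, there is $d\in D$ with
$\ip ad\ge\ip a{y-x}/(2m)$ and $f(x+d)\le f(x)+f(y)$.
\end{lemma}
\begin{proof}
Decompose $y-x$ as in (\ref{decomp}), and put $\lambda_0=1$. In case (1), inequality (\ref{super})
gives an index $j$ with $f(x)-f(x+\lambda_jg_j)\ge(f(x)-f(y))/m$. In case (2) there is an index $j$
with $\lambda_j\ip a{g_j}\ge\ip a{y-x}/m$. In both cases $1\le\lambda_j\le K$.

Let $d=\alpha g_j$, where $\alpha$ is the power of two with $\lambda_j/2<\alpha\le\lambda_j$.
Then (1) follows from convexity of $\tilde f$, and (2) follows from (\ref{between}).
\end{proof}

For $x\in\dom f$ and $a\in A\cup\{0\}$ we use the following procedure.

\begin{tabbing}
\= {\bf Descent$(x,a)$}\\
\> \quad D1: \= Look for $d\in D$ with $\ip ad\ge0$ and $W(x+d)<(1-\frac1{8m})W(x)$.\\
\> \quad D2: \> If there is none, return $x$. Otherwise set $x:=x+d$ and go to D1.
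\end{tabbing}

\begin{lemma}\label{LMdescent}
Descent makes $O(\log K\log U)$ oracle calls. It never increases $W(x)$ and never decreases
$\ip ax$. Its output $x$ satisfies $f(x)\le2f(y)$ for all $y\in\dom f$ with $\ip ay\ge\ip ax$.
\end{lemma}
\begin{proof}
The positive finite values of $W$ lie in $[1/U,2U]$, so there are $O(\log U)$ iterations.
Suppose that $\ip a{y-x}\ge0$ and $f(y)<f(x)/2$. Lemma~\ref{LMstep}~(1) gives
$d\in D\cap C_A(y-x)$ with $f(x+d)<(1-\frac1{4m})f(x)$. By the definition of the cone,
$\ip ad\ge0$. By (\ref{noise}),
\[
 W(x+d)<\Bigl(1+\frac1{8m}\Bigr)\Bigl(1-\frac1{4m}\Bigr)W(x)\le\Bigl(1-\frac1{8m}\Bigr)W(x).
\]
Thus the procedure cannot have stopped at $x$.
\end{proof}

Let $\hat x$ be the output of Descent with $a=0$, started at the given point. Then
\begin{equation}\label{xhat}
 f(\hat x)\le2\min f.
\end{equation}

\begin{proposition}\label{PRframe}
Given a rational $t>0$, with $O(\log^2K\log U)$ oracle calls we can compute a set $P$ such that
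\begin{equation}\label{frame}
 \{x\in\ZZ^n\mid f(x)\le t\}\subseteq P\subseteq\{y\in\RR^n\mid\tilde f(y)\le4nt\}.
\end{equation}
Either $P$ is empty, or $P=\{y\mid\ip ay\le\ip a{x^a}\ (a\in A)\}$ with all $x^a\in\dom f$.
\end{proposition}
\begin{proof}
If $W(\hat x)>4t$, then $\min f>t$ by (\ref{xhat}), and we take $P=\emptyset$. Otherwise, for each
$a\in A$, start at $x=\hat x$ and perform $\lceil2m\ln(2\|a\|_1K)\rceil$ rounds of the following two steps.
\begin{enumerate}
\item Replace $x$ by Descent$(x,a)$.
\item Replace $x$ by $x+d$, where $d\in D$ maximizes $\ip ad$ subject to $W(x+d)\le4t$.
\end{enumerate}
Let $x^a$ be the final point. Throughout the process $W(x)\le4t$, so $d=0$ is always admissible and
$\ip ax$ never decreases. In particular $f(x^a)\le4t$, and Theorem~\ref{THlevel} gives the second
inclusion in (\ref{frame}).

For the first inclusion, let $y\in\ZZ^n$ satisfy $f(y)\le t$, and consider the gap $\ip a{y-x}$.
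If it is positive after the first step of a round, then $f(x)\le2t$ by Lemma~\ref{LMdescent}.
The vector $d$ of Lemma~\ref{LMstep}~(2) then satisfies $W(x+d)\le3\rho t\le4t$, so it is admissible.
Hence the second step leaves at most $1-1/(2m)$ times the gap. The gap is an integer, and initially
it is at most $\|a\|_1K$. After the last round it is therefore at most $0$.
\end{proof}

We also need a geometric grid. For $0<\eta<1$, let $\Gamma_\eta$ consist of the integers
$\gamma_0=0$ and $\gamma_{i+1}=\lfloor(1+\eta)\gamma_i\rfloor+1$. For an integer $s\ge0$, let
$[s]_\eta$ be the largest element of $\Gamma_\eta$ not exceeding $s$. Then
\begin{equation}\label{grid}
 [s]_\eta\le s\le(1+\eta)[s]_\eta,
\end{equation}
and $\Gamma_\eta$ has $O(\eta^{-1}\log K)$ elements of size $O(K)$.

\subsection{Proof of Theorem~\ref{THtable} (1)}

Put $\eta=\varepsilon/2$. We return a minimizer of $W$ over the set
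\[
 X=\Bigl\{\hat x+g_0+\sum_{j=1}^n\lambda'_jg_j\Bigm|
 g_0,\ldots,g_n\in G,\ \lambda'_j\in\Gamma_\eta\cap[0,K]\Bigr\},
\]
which has $O(\varepsilon^{-n}\log^nK)$ points.

Let $y$ be a minimizer of $f$, and decompose $y-\hat x$ as in (\ref{decomp}). Replacing each
$\lambda_j$ by $\lambda'_j=[\lambda_j]_\eta$ gives a point $y'\in X$. We have $y'=(1-\eta)y+\eta z$ with
\[
 z=\hat x+g_0+\sum_{j=1}^n\Bigl(\lambda_j-\frac{\lambda_j-\lambda'_j}{\eta}\Bigr)g_j.
\]
By (\ref{grid}), the coefficient of $g_j$ lies in $[0,\lambda_j]$. Hence
$\tilde f(z)\le f(\hat x)+f(y)$ by (\ref{between}). Convexity and (\ref{xhat}) give
\[
 f(y')\le f(y)+\eta f(\hat x)\le(1+\varepsilon)\min f.
\]
Thus $W(y')\le(1+\varepsilon)\rho\min f$, which proves (1).

\subsection{Proof of Theorem~\ref{THtable} (2)}

Put $\eta=\varepsilon/(32n)$ and $t_k=2^k/(8nU)$ for $k=0,\ldots,k^*$, where $k^*$ is the first index
with $t_{k^*}\ge U$. For each $k$, compute the set $P_k$ of Proposition~\ref{PRframe} with $t=t_k$.
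By (\ref{frame}), the integer points of $\bigcup_kP_k$ are exactly the points of $\dom f$.

Fix a nonempty $P_k$, and write $s_a(y)=\ip a{x^a-y}$ for the slacks of its inequalities.
On $P_k\cap\ZZ^n$ these are nonnegative integers of size $O(K)$. We put two points of
$P_k\cap\ZZ^n$ in the same \emph{class} if their rounded slacks $[s_a(\cdot)]_\eta$ agree for all
$a\in A$. The classes are discrete versions of Macbeath regions \cite{Mac52}.

\begin{lemma}\label{LMclass}
The set $P_k\cap\ZZ^n$ has $O(\varepsilon^{-n}\log^nK)$ classes. If $x$ and $r$ are in the same class,
then $|f(x)-f(r)|\le4n\eta t_k$.
\end{lemma}
\begin{proof}
Consider the hyperplanes $s_a(y)=\gamma-\frac12$ with $a\in A$, $\gamma\in\Gamma_\eta$ and
$\gamma\le\|a\|_1K$. There are $H=O(\varepsilon^{-1}\log K)$ of them, and they divide $\RR^n$ into
$O(H^n)$ open regions. Points of different classes lie in different regions, which proves the
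first claim.

If $x$ and $r$ are in the same class, then $|s_a(r)-s_a(x)|\le\eta s_a(x)$ for all $a$, by
(\ref{grid}). Thus $z=x+(r-x)/\eta$ has nonnegative slacks and lies in $P_k$. Since
$r=(1-\eta)x+\eta z$, convexity and (\ref{frame}) give $f(r)\le f(x)+4n\eta t_k$.
The same argument applies with $x$ and $r$ exchanged.
\end{proof}

We list the classes by splitting $P_k\cap\ZZ^n$ according to one rounded slack at a time and
discarding the empty parts. Each part is the set of integer points of an explicit polytope in
$\RR^n$. For fixed $n$, Lenstra's algorithm \cite{Len83} finds such a point in polynomial time or
reports that there is none. No intermediate list is longer than the final one.

For each class we choose a representative $r$ and store $W(r)/(1-\varepsilon/4)$, rounded up to a
multiple of $\varepsilon/(8U)$. To evaluate $F(x)$, find the least $k$ with $x\in P_k$ and return the
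entry of the class of $x$ in $P_k$. If there is no such $k$, return $+\infty$.

It remains to bound the error. If $k=0$, then $f(x)$ and $f(r)$ are at most $4nt_0<1/U$.
Both are therefore zero, and $F(x)=0$. If $k\ge1$, then $x\notin P_{k-1}$, so $f(x)>t_k/2$ by
(\ref{frame}). Lemma~\ref{LMclass} gives
\[
 |f(x)-f(r)|\le8n\eta f(x)=\frac\varepsilon4f(x).
\]
Hence the entry before rounding is at least $f(x)\ge1/U$, and rounding increases it by a factor of
at most $1+\varepsilon/8$. Consequently
\[
 f(x)\le F(x)\le\Bigl(1+\frac\varepsilon8\Bigr)\frac{1+\varepsilon/4}{1-\varepsilon/4}\,\rho f(x)
 \le(1+\varepsilon)\rho f(x).
\]
Since $k^*=O(\log U)$, the bounds on the table size and the number of calls follow from
Proposition~\ref{PRframe} and Lemma~\ref{LMclass}. This completes the proof of
Theorem~\ref{THtable}.

\section{Optimization of Stochastic Dynamic Programs}\label{SCdp}

\subsection{The approximation scheme}

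We consider stages $t=1,\ldots,T$, whose states $x$ and actions $u$ are integer vectors of
dimension at most $n$. Let $M\ge2$ be an integer. Given $(t,x,u)$, an oracle returns a cost
$g_t(x,u)\in\{0,1,\ldots,M\}\cup\{+\infty\}$ and a list of at most $L$ triples $(\pi,t',x')$ with $t'>t$.
Each triple means that the process moves to state $x'$ of stage $t'$ with probability $\pi$.
The probabilities are positive multiples of $1/M$ with sum at most one, and the process ends
with the remaining probability. The cost-to-go functions are
\[
 Q_t(x,u)=g_t(x,u)+\sum_{(\pi,t',x')}\pi V_{t'}(x'),\qquad V_t(x)=\min_uQ_t(x,u).
\]
We make two assumptions.
\begin{itemize}
\item[(A1)] Each $V_t$ is integrally convex, and so is $Q_t(x,\cdot)$ for each $x\in\dom V_t$.
Their effective domains are nonempty, and all points of these domains have coordinates in $[0,K]$.
\item[(A2)] A point of each $\dom V_t$ is known. Given $t$ and $x$, an oracle returns an action $u$
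with $Q_t(x,u)<+\infty$ or reports that none exists.
\end{itemize}
No linearity of the transitions is required.

\begin{theorem}\label{THdp}
Fix $n$, assume {\rm (A1)} and {\rm (A2)}, and let $0<\varepsilon\le1$. In time polynomial in $T$, $L$,
$\log K$, $\log M$ and $1/\varepsilon$, a deterministic algorithm computes tables of
$(1+\varepsilon)$-estimates of $V_1,\ldots,V_T$. It also produces a policy, computable in polynomial
time, whose expected cost from any $x\in\dom V_t$ is at most $(1+\varepsilon)V_t(x)$.
\end{theorem}
\begin{proof}
We may assume that $1/\varepsilon$ is an integer. By backward induction, every positive finite value
of $Q_t$ or $V_t$ lies in $[M^{-T},TM]$. The functions in (A1) are thus $(K,U)$-bounded with
$U=TM^T$, and $\log U$ is polynomial in the input size. Put
\[
 \eta=\frac{\varepsilon}{32(n+1)T^2},\qquad\rho_t=(1+\eta)^{2(T-t+1)}.
\]
Since $\rho_1\le e^{2\eta T}$, all $\rho_t$ satisfy (\ref{noise}). Moreover $\rho_1^T\le1+\varepsilon$.

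Suppose that for every $t'>t$ we have a table for a $\rho_{t+1}$-estimate $F_{t'}$ of $V_{t'}$.
Costs and probabilities are nonnegative, so
\[
 \hat Q_t(x,u)=g_t(x,u)+\sum_{(\pi,t',x')}\pi F_{t'}(x')
\]
is a $\rho_{t+1}$-estimate of $Q_t$. For $x\in\dom V_t$, apply Theorem~\ref{THtable}~(1) to
$Q_t(x,\cdot)$ with accuracy $\eta$, starting from the action supplied by (A2). It returns an action
$u_t(x)$ with
\begin{equation}\label{action}
 V_t(x)\le Q_t(x,u_t(x))\le\hat Q_t(x,u_t(x))\le(1+\eta)\rho_{t+1}V_t(x).
\end{equation}
Define $W_t(x)=\hat Q_t(x,u_t(x))$ on $\dom V_t$ and $W_t(x)=+\infty$ elsewhere. Then $W_t$ is a
$(1+\eta)\rho_{t+1}$-estimate of $V_t$ that can be evaluated in polynomial time.
Theorem~\ref{THtable}~(2) with accuracy $\eta$ turns it into a table for a $\rho_t$-estimate $F_t$.

Evaluating a table does not call later stages. All entries are multiples of $\eta/(8U)$ and are at
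most $2U$, so encoding lengths do not grow from stage to stage. The total time is therefore
polynomial.

Finally, let $J_t(x)$ be the expected cost of the policy $(u_t)$. If
$J_{t'}\le\rho_1^{T-t}V_{t'}$ for all $t'>t$, then (\ref{action}) gives
\[
 J_t(x)\le\rho_1^{T-t}Q_t(x,u_t(x))\le\rho_1^{T-t+1}V_t(x).
\]
By induction, $J_t\le\rho_1^TV_t\le(1+\varepsilon)V_t$ for all $t$.
\end{proof}

\subsection{Lost sales with a fixed lead time}

We use the state variables of Zipkin \cite{Zip08}. An order arrives $\ell\ge1$ periods after it is
placed, and the inventory position may not exceed $K$. At the start of period $i$ the state is a
vector
\[
 0\le x_1\le\cdots\le x_\ell\le K,
\]
where $x_j$ is the stock on hand plus the orders due within $j-1$ periods. The period proceeds as
follows.
\begin{enumerate}
\item We choose $u$ with $x_\ell\le u\le K$, pay the ordering cost $c_i(u-x_\ell)$, and put $y=(x,u)$.
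\item The demand $d$ is revealed. Demands are independent nonnegative integers, and their
distributions are listed explicitly with all numbers in binary.
\item We sell $s$ units, where $0\le s\le\min(d,y_1)$, and pay the penalty and holding costs
$b_i(d-s)+h_i(y_1-s)$. The next state is $(y_2-s,\ldots,y_{\ell+1}-s)$.
\end{enumerate}
The functions $c_i,b_i,h_i$ are nonnegative, integer-valued and convex, and are given by oracles.
An order capacity is modeled by letting $c_i$ be $+\infty$ above it. There is no terminal cost.
In the \emph{classical model}, $s=\min(d,y_1)$ is compulsory.

\begin{corollary}\label{COlost}
For every fixed $\ell$, the lost-sales problem has an FPTAS. The same holds for the classical model
if each $h_i$ is nondecreasing and $b_i(z)=p_iz$ with $p_1\ge p_2\ge\cdots\ge0$.
\end{corollary}
\begin{proof}
Introduce an ordering stage for each period $i$, with state $x$, and a selling stage for each pair
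$(i,d)$, with state $y$. Arrange the stages chronologically, and let $M$ be a common denominator of
the probabilities that also bounds the finite costs. Assumption (A2) holds: the feasible states are
those described above, and $u=x_\ell$ and $s=0$ are always feasible actions.

For (A1) we use the following standard facts on \Ln-convex functions \cite[Chapter~7]{Mur03}.
They are integrally convex. The class is closed under nonnegative combinations, fixing variables,
and minimizing over some of the variables. It contains $\varphi(z_j)$ and $\varphi(z_j-z_k)$ for
univariate convex $\varphi$, which may take the value $+\infty$. Finally, if $V$ is \Ln-convex, then
so is $(z,s)\mapsto V(z-s\one)$, where $\one=(1,\ldots,1)$.

Every cost and constraint above is a convex function of one variable or of the difference of two.
The only nontrivial transition has the form $z-s\one$. By backward induction, each $Q_t$ is
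\Ln-convex jointly in the state and the action, and each $V_t$ is \Ln-convex. Hence
Theorem~\ref{THdp} applies with $n=\ell+1$.

Under the additional cost assumptions, $s=\min(d,y_1)$ is optimal at every selling stage; see
Appendix~\ref{SCsell}. The two models then have the same optimal cost. The bound on $J_t$ in the
proof of Theorem~\ref{THdp} uses only $Q_t(x,u_t(x))\le\rho_1V_t(x)$, so it remains valid if the policy
takes this optimal action at the selling stages.
\end{proof}

\section{Concluding Remarks}\label{SCconcl}

In every fixed dimension, integral convexity is sufficient for succinct approximation and for an
FPTAS, whereas convex extensibility does not allow succinct approximation even in the plane.
Our constants depend on the sets $A$ and $G$ and grow very quickly with $n$. We make no claim of
practical efficiency.

Two quantitative questions remain. First, the dependence on $\varepsilon$ of the space needed for a
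$(1+\varepsilon)$-estimate lies between $\varepsilon^{-n/2}$ and, up to logarithmic factors,
$\varepsilon^{-n}$. Second, Theorem~\ref{THaffine} has no dependence on $K$, but
Theorem~\ref{THtable} has a factor $\log^nK$. The construction in Theorem~\ref{THaffine} subtracts
affine minorants from $f$, so it needs values more accurate than the approximation it produces.
We do not know whether dynamic programs admit a scheme in which the exponent of $\log K$ is
independent of $n$.

\appendix

\section{Optimality of Maximal Sales}\label{SCsell}

We give the standard exchange argument used in Corollary~\ref{COlost}. Let $V^{(i)}$ be the
cost-to-go at the start of period $i$. After the last period, put $V^{(i)}=0$ and $p_i=0$.
We claim that every feasible state $x$ with $x_1\ge1$ satisfies
\begin{equation}\label{oneunit}
 V^{(i)}(x-\one)\le V^{(i)}(x)+p_i.
\end{equation}
Use backward induction on $i$. From $x-\one$, order the quantity that is optimal for $x$, so that the
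selling state is $y-\one$ instead of $y$. Let $s$ be the optimal sale for $y$ and the realized demand.
If $s\ge1$, sell $s-1$ units. This costs an extra $p_i$ and gives the same remaining stock and the
same next state. If $s=0$, sell nothing. The current cost does not increase, and the next state is
lower by $\one$, which costs at most $p_{i+1}\le p_i$ by induction. This proves (\ref{oneunit}).

Now let $s<\min(d,y_1)$. Selling one more unit saves $p_i$ and does not increase the holding cost.
By (\ref{oneunit}), it increases the future cost by at most $p_{i+1}\le p_i$. Hence
$s=\min(d,y_1)$ is optimal.

\begin{thebibliography}{99}

\bibitem{BK19} E. Baldwin and P. Klemperer: Understanding preferences: ``demand types'', and the
existence of equilibrium with indivisibilities. \emph{Econometrica} {\bf 87} (2019), 867--932.

\bibitem{CDJ14} W. Chen, M. Dawande and G. Janakiraman: Fixed-dimensional stochastic dynamic
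programs: an approximation scheme and an inventory application.
\emph{Operations Research} {\bf 62} (2014), 81--103.

\bibitem{EHK18} F. Eisenbrand, C. Hunkenschr\"oder and K.-M. Klein: Faster algorithms for integer
programs with block structure. \emph{Proceedings of ICALP}, 2018.

\bibitem{FT90} P. Favati and F. Tardella: Convexity in nonlinear integer programming.
\emph{Ricerca Operativa} {\bf 53} (1990), 3--44.

\bibitem{Hal15} N. Halman: Approximating convex functions via non-convex oracles under the relative
noise model. \emph{Discrete Optimization} {\bf 16} (2015), 1--16.

\bibitem{HKLOS14} N. Halman, D. Klabjan, C.-L. Li, J. Orlin and D. Simchi-Levi: Fully polynomial
time approximation schemes for stochastic dynamic programs.
\emph{SIAM Journal on Discrete Mathematics} {\bf 28} (2014), 1725--1796.

\bibitem{HKMOS09} N. Halman, D. Klabjan, M. Mostagir, J. Orlin and D. Simchi-Levi: A fully
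polynomial-time approximation scheme for single-item stochastic inventory control with discrete
demand. \emph{Mathematics of Operations Research} {\bf 34} (2009), 674--685.

\bibitem{HN19} N. Halman and G. Nannicini: Toward breaking the curse of dimensionality: an FPTAS
for stochastic dynamic programs with multidimensional actions and scalar states.
\emph{SIAM Journal on Optimization} {\bf 29} (2019), 1131--1163.

\bibitem{HOW11} R. Hemmecke, S. Onn and R. Weismantel: A polynomial oracle-time algorithm for convex
integer minimization. \emph{Mathematical Programming} {\bf 126} (2011), 97--117.

\bibitem{Len83} H. W. Lenstra, Jr.: Integer programming with a fixed number of variables.
\emph{Mathematics of Operations Research} {\bf 8} (1983), 538--548.

\bibitem{LJN08} R. Levi, G. Janakiraman and M. Nagarajan: A 2-approximation algorithm for stochastic
inventory control models with lost sales.
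\emph{Mathematics of Operations Research} {\bf 33} (2008), 351--374.

\bibitem{Mac52} A. M. Macbeath: A theorem on non-homogeneous lattices.
\emph{Annals of Mathematics} {\bf 56} (1952), 269--293.

\bibitem{MMTT19} S. Moriguchi, K. Murota, A. Tamura and F. Tardella: Scaling, proximity, and
optimization of integrally convex functions.
\emph{Mathematical Programming} {\bf 175} (2019), 119--154; arXiv:1703.10705.

\bibitem{Mur03} K. Murota: \emph{Discrete Convex Analysis}. SIAM, Philadelphia, 2003.

\bibitem{MSW04} K. Murota, H. Saito and R. Weismantel: Optimality criterion for a class of nonlinear
integer programs. \emph{Operations Research Letters} {\bf 32} (2004), 468--472.

\bibitem{MT23} K. Murota and A. Tamura: Recent progress on integrally convex functions.
\emph{Japan Journal of Industrial and Applied Mathematics} {\bf 40} (2023), 1445--1499.

\bibitem{Zip08} P. Zipkin: On the structure of lost-sales inventory models.
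\emph{Operations Research} {\bf 56} (2008), 937--944.

\end{thebibliography}
\end{document}
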